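\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\al}{\alpha}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Fermionic sums and the $q$-Pascal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graded multiplicities in a fusion product of Kirillov--Reshetikhin modules are given
by a fermionic sum $M$, in which all vacancy numbers are required to be non-negative.
Using quantum cluster algebras, Di Francesco and Kedem proved in the simply-laced case that
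$M$ equals the sum $N$ in which this requirement is dropped. We give a short proof of their
theorem, using only finite sums and three elementary properties of $q$-binomial
coefficients. Freezing the variables at all but one node of the Dynkin diagram reduces the
identity to the vanishing of an $A_1$ sum indexed by two partitions, and this follows from
the $q$-Pascal rule. The same argument gives Lin's non-simply-laced and twisted identities.
\end{abstract}

\maketitle

\section{Introduction}

The fermionic formula of \cite{KR,HKOTY} computes the graded multiplicities of irreducible
modules in the Feigin--Loktev fusion product \cite{FL} of Kirillov--Reshetikhin modules
\cite{AK,DFK1}. It has a restricted version $M$, whose terms are positive, and an
unrestricted version $N$, whose terms have both signs. Hatayama, Kuniba, Okado, Takagi and
Yamada \cite{HKOTY} conjectured that the two agree. Di Francesco and Kedem proved this at
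$q=1$ in \cite{DFK1}, and for all $q$ in the simply-laced case in
\cite[Theorem 5.1]{DFK2}. Our aim is an elementary proof of the latter theorem. We begin
by recalling its statement.

Let $C$ be the Cartan matrix of a simply-laced simple Lie algebra, with nodes
$I_r=\{1,\dots,r\}$, and write $\beta\sim\al$ if $C_{\al,\beta}=-1$. A \emph{configuration}
is a finitely supported sequence $m=(m_1,m_2,\dots)$ of non-negative integers. Let $A$ be
the matrix $(\min(i,l))_{i,l\geq1}$. For $r$-tuples of configurations $\bm=(m_\al)$ and
$\bn=(n_\al)$, the vacancy numbers $p_\al=(p_{\al,i})_{i\geq 1}$ and the quadratic form $Q$
are
\begin{equation}\label{pQ}
p_\al=A\Big(n_\al-2m_\al+\sum_{\beta\sim\al}m_\beta\Big),\qquad
Q(\bm,\bn)=-\frac12\sum_{\al}m_\al\cdot(p_\al+An_\al).
\end{equation}
Fix $\bn$ and a dominant weight $\lambda=\sum_\al\ell_\al\omega_\al$. Then
$N_{\lambda,\bn}(q^{-1})$ is the sum of the terms
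\begin{equation}\label{term}
T(\bm)=q^{Q(\bm,\bn)}\prod_{\al,i}\qbin{m_{\al,i}+p_{\al,i}}{m_{\al,i}}_q,
\qquad\text{where}\quad
\qbin{m+p}{m}_q=\prod_{s=1}^m\frac{1-q^{p+s}}{1-q^s},
\end{equation}
over all $\bm$ such that $p_{\al,i}=\ell_\al$ for all $\al$ and all large $i$. The sum
$M_{\lambda,\bn}(q^{-1})$ keeps only the terms in which every $p_{\al,i}$ is non-negative.
The discarded terms need not vanish, since $\qbin{m+p}{m}_q\neq0$ for $p<-m$. The theorem
says that they cancel:
\begin{equation}\label{MN}
M_{\lambda,\bn}(q)=N_{\lambda,\bn}(q).
\end{equation}
In \cite{DFK2} this is proved in a stronger form, for sums truncated at an arbitrary index
$k$. That is the form we prove (Theorem \ref{main}).

The proof in \cite{DFK2} writes $N$ as a constant term of a series in $2r$ non-commuting
variables and factorizes this series into solutions of the quantum $Q$-system. It then
controls the solutions and their inverses by means of the Laurent property of quantum cluster
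algebras \cite{BZ}. Lin extended this method to the non-simply-laced types \cite{Lin1} and to
the twisted types other than $A_{2r}^{(2)}$ \cite{Lin2}. We know of no other earlier proof
for general $\bn$. When only fundamental modules occur, \eqref{MN} also follows from results
on quiver varieties \cite{Moz,KN}; see the introduction of \cite{DFK2}.

The present proof needs no generating series, non-commuting variables or cluster algebras.
Its main point is that the cancellation takes place \emph{one node at a time}. Freeze
$m_\beta$ for all $\beta\neq\al$, and expand the binomial coefficients at the neighbors of
$\al$ in powers of $q^{p_{\beta,i}}$. Then $T(\bm)$ becomes a linear combination of $A_1$
terms $W_{x,y}(m_\al)$, which depend on two partitions $x,y$ in place of the usual one. For
these terms the cancellation amounts to the vanishing of the unrestricted sum at the weight
$\ell=-1$. The $q$-Pascal rule reduces this to partitions with at most one part, where every
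term is zero.

Several ingredients come from earlier work. Sorting the terms by their last negative vacancy
number is the descending induction of \cite{DFK1,DFK2}. Lemma \ref{threeterm} is a
two-partition version of the recursion in \cite[Theorem 6.1]{HKOTY}, and telescoping
$q$-Pascal recursions is a standard technique for fermionic sums \cite{Ber,SW}. Lemma
\ref{fourterm} was suggested by the linear recursion satisfied by solutions of the $A_1$
quantum $Q$-system \cite[Section 4]{DFK2}. For the usual $A_1$ sum, vanishing at $\ell=-1$
is an instance of the Weyl group antisymmetry proposed in \cite[Conjecture 4.3]{HKOTT}. What
we add is the reduction to one node and the two-partition identity that makes it work. No
result from these papers is assumed. The residue formulas for the fermionic sums obtained in
\cite{DFK2} are neither used nor rederived here.

Section \ref{secbin} lists the facts about binomial coefficients that we need. Section
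\ref{secone} proves the $A_1$ cancellation (Theorem \ref{block}), and Section \ref{secsl}
deduces the $M=N$ identity (Theorem \ref{main}). Section \ref{secother}, which is not needed
for the main theorem, extends the argument to the cases treated by Lin.

\section{Quantum binomial coefficients}\label{secbin}

We work in the field $\Q(v)$, with $q=v^2$. Put $[s]=(v^s-v^{-s})/(v-v^{-1})$ and, for
integers $m\geq0$ and $p$,
\begin{equation}\label{Bdef}
B(m,p)=\prod_{s=1}^m\frac{[p+s]}{[s]}=v^{-mp}\qbin{m+p}{m}_q .
\end{equation}
Also put $B(-1,p)=0$. These coefficients are invariant under $v\mapsto v^{-1}$. We use three
of their properties.
\begin{enumerate}
\item[(B1)] $B(m,-1)=0$ for $m>0$.
\item[(B2)] $B(m,p)=v^{-m}B(m,p-1)+v^{p}B(m-1,p)$ for $m\geq0$ and $p\in\Z$.
\item[(B3)] For fixed $m\geq0$, the function $p\mapsto B(m,p)$ on $\Z$ is a linear
combination of the functions $v^{(a-b)p}$, with $a,b\in\Z_+$ and $a+b=m$.
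\end{enumerate}
The first holds because $[0]=0$. The second, the $q$-Pascal rule, follows from
$[p+m]=v^{-m}[p]+v^p[m]$. The third is obtained by multiplying out the $m$ numerators in
\eqref{Bdef}.

\section{Cancellation in fermionic sums: the $A_1$ case}\label{secone}

\subsection{Terms depending on two partitions}

In this section $x$ and $y$ are finitely supported sequences of integers, possibly negative.
We write
$$
X_i=x_1+\dots+x_i,\qquad |x|=\sum_i x_i,\qquad \|x\|=\sum_i i\,x_i,
$$
and use the same notation for other sequences. The $i$-th unit vector is $e_i$. We call $x$ a
\emph{partition} if it is weakly decreasing, and hence non-negative. For a configuration $m$,
define
\begin{equation}\label{Wdef}
p_i=X_i+Y_i-2(Am)_i,\qquad
W_{x,y}(m)=\prod_{i\geq1}v^{(X_i-Y_i)m_i}\,B(m_i,p_i).
\end{equation}
When $x=0$ and $Y=An$, this is the term \eqref{term} for $A_1$.

For $j\geq1$, a \emph{$j$-block} is the set of all configurations with prescribed values of
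$m_{j+1},m_{j+2},\dots$ and of $w=\sum_{i\leq j}i\,m_i$. The $j$-blocks are finite, and they
partition the set of configurations. On each of them,
\begin{equation}\label{const}
(Am)_i=w+\sum_{l>j}\min(i,l)\,m_l\quad\text{is constant for every } i\geq j.
\end{equation}
In particular $p_j,p_{j+1},\dots$ are constant on a $j$-block.

\begin{thm}\label{block}
Let $x,y$ be partitions, and let $K$ be a $j$-block on which $p_j<0\leq p_{j+1}$. Then
$\sum_{m\in K}W_{x,y}(m)=0$.
\end{thm}

We will deduce this from the vanishing of the finite sum
\begin{equation}\label{Sdef}
S(x,y)=\sum_{m\,:\ 2\|m\|=|x|+|y|+1}W_{x,y}(m),
\end{equation}
which runs over the configurations having $p_i=-1$ for large $i$. An empty sum is zero.

\begin{lemma}\label{support}
Let $j\geq0$. If $x_i=y_i=0$ for all $i>j+1$, then only configurations with $m_i=0$ for all
$i>j$ contribute to $S(x,y)$.
\end{lemma}

\begin{proof}
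If the last non-zero entry of $m$ has index $i>j$, then $p_i=|x|+|y|-2\|m\|=-1$, and (B1)
applies.
\end{proof}

\subsection{Recursion relations}

In the next two lemmas $x$ and $y$ need not be partitions. We keep $y$ fixed and write $S(x)$
for $S(x,y)$.

\begin{lemma}\label{threeterm}
For all $i\geq1$,
$$
S(x)-S(x-e_i+e_{i+1})=q^{X_i-i}\,S(x-2e_1-\dots-2e_i).
$$
\end{lemma}

\begin{proof}
Split $W_{x,y}(m)$ in two by applying (B2) to the factor $B(m_i,p_i)$. Replacing $x$ by
$x-e_i+e_{i+1}$ lowers $X_i$ by one and changes no other $X_l$. So the first piece is
$W_{x-e_i+e_{i+1},y}(m)$, and these pieces add up to $S(x-e_i+e_{i+1})$.

The second piece is zero unless $m_i>0$. In that case put $m'=m-e_i$ and
$x'=x-2e_1-\dots-2e_i$. Then
$$
X'_l=X_l-2\min(i,l),\qquad (Am')_l=(Am)_l-\min(i,l),
$$
so $(x',y,m')$ has the same vacancy numbers as $(x,y,m)$, and $m'$ runs over the index set of
$S(x')$. The second piece is therefore $v^cW_{x',y}(m')$, where
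\begin{align*}
c&=p_i+\sum_l(X_l-Y_l)m_l-\sum_l(X'_l-Y_l)m'_l\\
&=p_i+X_i-Y_i+2(Am')_i=2X_i-2i.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{fourterm}
For all $i\geq1$,
$$
S(x+e_i)-S(x+e_{i+1})=q^{x_i}\big(S(x-e_i)-S(x-e_{i-1})\big),
$$
where the last term is omitted if $i=1$.
\end{lemma}

\begin{proof}
Let $z=x-2e_1-\dots-2e_{i-1}-e_i$. By Lemma \ref{threeterm}, applied to $x+e_i$ at the index
$i$, the left side is $q^{X_i+1-i}S(z)$. This settles the case $i=1$. For $i\geq2$, the same
lemma applied to $x-e_i$ at the index $i-1$ gives
$S(x-e_i)-S(x-e_{i-1})=q^{X_{i-1}+1-i}S(z)$.
\end{proof}

\subsection{Vanishing at the weight $-1$}

\begin{lemma}\label{wall}
If $x$ and $y$ are partitions, then $S(x,y)=0$.
\end{lemma}

\begin{proof}
We use induction on $\|x\|+\|y\|$. Suppose that each partition has at most one non-zero part.
By Lemma \ref{support} with $j=0$, only $m=0$ can contribute, and it does not satisfy
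$2\|m\|=|x|+|y|+1$. So the sum is zero.

The substitution $v\mapsto v^{-1}$ exchanges $S(x,y)$ and $S(y,x)$. In the remaining case we
may therefore assume that the first partition has exactly $j\geq2$ non-zero parts. Changing
notation, write it as $x+e_j$, so that $x$ is a partition with $x_{j-1}>x_j$. Summing Lemma
\ref{fourterm} over $1\leq i\leq j-1$ gives
$$
S(x+e_j)=S(x+e_1)-q^{x_{j-1}}S(x-e_{j-1})
-\sum_{i=1}^{j-2}\big(q^{x_i}-q^{x_{i+1}}\big)S(x-e_i).
$$
The sequences $x+e_1$ and $x-e_{j-1}$ are partitions. So is $x-e_i$, unless $x_i=x_{i+1}$,
in which case its coefficient is zero. All these partitions have a smaller value of
$\|\cdot\|$ than $x+e_j$. Hence the right side vanishes by induction.
\end{proof}

\subsection{Proof of Theorem \ref{block}}

We show that the sum over $K$ is a multiple of $S(\bar x,\bar y)$ for two partitions
$\bar x,\bar y$. The numbers $w=\sum_{i\leq j}i\,m_i$ and $\mu=\sum_{i>j}m_i$ are constant on
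$K$. Set
$$
\bar x_i=x_i-x_j,\quad \bar y_i=y_i+x_j-2\mu\quad(1\leq i\leq j),\qquad
\bar y_{j+1}=-1-p_j,
$$
with all other entries zero. Clearly $\bar x$ is a partition. So is $\bar y$, because
$$
\bar y_j\ \geq\ x_{j+1}+y_{j+1}-2\mu\ =\ p_{j+1}-p_j\ >\ -1-p_j\ \geq\ 0 .
$$

For $m\in K$ let $\bar m=(m_1,\dots,m_j,0,0,\dots)$. For $i\leq j$ we have
$(Am)_i=(A\bar m)_i+i\mu$, and hence
\begin{equation}\label{bars}
\bar X_i+\bar Y_i-2(A\bar m)_i=p_i,\qquad
\bar X_i-\bar Y_i=X_i-Y_i+2i(\mu-x_j).
\end{equation}
It follows that $W_{x,y}(m)=\kappa\,W_{\bar x,\bar y}(\bar m)$, where
$$
\kappa=v^{2(x_j-\mu)w}\prod_{i>j}v^{(X_i-Y_i)m_i}B(m_i,p_i)
$$
is constant on $K$ by \eqref{const}.

Taking $i=j$ in \eqref{bars} gives $\bar X_j+\bar Y_j=p_j+2w$, so $|\bar x|+|\bar y|+1=2w$.
Thus $S(\bar x,\bar y)$ is a sum over the configurations $m'$ with $\|m'\|=w$. By Lemma
\ref{support} we may keep only those supported in $[1,j]$, and these are exactly the $\bar m$
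with $m\in K$. By Lemma \ref{wall},
$$
\sum_{m\in K}W_{x,y}(m)=\kappa\,S(\bar x,\bar y)=0,
$$
as claimed. \qed

\section{Cancellation in fermionic sums: the simply-laced case}\label{secsl}

\subsection{The truncated $M$ and $N$ sums}

Fix $k\geq1$, a vector $\bl\in\Z_+^r$, and an $r$-tuple $\bn$ of configurations supported in
$[1,k]$. Let $\mathcal N$ be the set of $r$-tuples $\bm$ of configurations supported in
$[1,k]$ such that $p_{\al,k}=\ell_\al$ for all $\al$. For these, $p_{\al,i}=\ell_\al$ whenever
$i\geq k$. Let $\mathcal M\subset\mathcal N$ be the subset on which all $p_{\al,i}\geq0$.
Following \cite{DFK2}, put
$$
M^{(k)}_{\bl;\bn}(q^{-1})=\sum_{\bm\in\mathcal M}T(\bm),\qquad
N^{(k)}_{\bl;\bn}(q^{-1})=\sum_{\bm\in\mathcal N}T(\bm).
$$
The conditions $p_{\al,k}=\ell_\al$ read
$\sum_\beta C_{\al,\beta}\|m_\beta\|=\|n_\al\|-\ell_\al$, and so they determine each
$\|m_\beta\|$. Hence both sums are finite, and for large $k$ they are the sums in \eqref{MN}.

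\begin{thm}[{\cite[Theorem 5.1]{DFK2}}]\label{main}
For all $k$, $\bl$ and $\bn$ as above,
$$
M^{(k)}_{\bl;\bn}(q)=N^{(k)}_{\bl;\bn}(q).
$$
\end{thm}

\subsection{Reduction to one node}

\begin{lemma}\label{freeze}
Fix $\al\in I_r$, and fix $m_\beta$ for all $\beta\neq\al$. As a function of $m_\al$, the term
$T(\bm)$ is a finite $\Q(v)$-linear combination of functions $W_{x,y}(m_\al)$, where $x,y$ are
partitions for which the vacancy numbers $p_i$ of \eqref{Wdef} are equal to $p_{\al,i}$.
\end{lemma}

\begin{proof}
By \eqref{pQ}, \eqref{term} and \eqref{Bdef},
\begin{equation}\label{Tsym}
T(\bm)=\prod_{\beta}\Big(v^{-n_\beta\cdot Am_\beta}\prod_iB(m_{\beta,i},p_{\beta,i})\Big).
\end{equation}
Apart from $\prod_iB(m_{\al,i},p_{\al,i})$, the only factors that depend on $m_\al$ are
$v^{-n_\al\cdot Am_\al}$ and the $B(m_{\beta,i},p_{\beta,i})$ with $\beta\sim\al$. In the
latter, $p_{\beta,i}$ is $(Am_\al)_i$ plus a constant. Expanding them by (B3), we write
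$T(\bm)$ as a linear combination of the functions
$$
v^{(a-b)\cdot Am_\al}\prod_iB(m_{\al,i},p_{\al,i}),
$$
where $a,b$ are configurations with $a+b=n_\al+\sum_{\beta\sim\al}m_\beta$. Define partitions
$x,y$ by $x_i=\sum_{l\geq i}a_l$ and $y_i=\sum_{l\geq i}b_l$. Then $X=Aa$ and $Y=Ab$, so
$X+Y-2Am_\al=p_\al$. Since $A$ is symmetric, the displayed function is $W_{x,y}(m_\al)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Given $\bm\in\mathcal N\setminus\mathcal M$, let $(j,\al)$ be the lexicographically largest
pair with $p_{\al,j}<0$. Since $\bl\in\Z_+^r$, we have $j<k$, and by maximality
$p_{\al,j+1}\geq0$. Let $\mathcal N_{j,\al}$ be the set of all
$\bm\in\mathcal N\setminus\mathcal M$ that give the pair $(j,\al)$. It suffices to show that
$T$ sums to zero on each $\mathcal N_{j,\al}$.

Take $\bm\in\mathcal N_{j,\al}$, and let $m_\al$ vary over its $j$-block $K$ while the other
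$m_\beta$ stay fixed. The support of $m_\al$ remains in $[1,k]$, and by \eqref{const} no
$p_{\beta,i}$ with $\beta\in I_r$ and $i\geq j$ changes. So we remain in $\mathcal N_{j,\al}$,
which is therefore a disjoint union of sets of this form. By Lemma \ref{freeze}, the sum of
$T$ over such a set is a linear combination of sums $\sum_{m\in K}W_{x,y}(m)$, with $x,y$
partitions and $p_j<0\leq p_{j+1}$. Each of these is zero by Theorem \ref{block}. \qed

\begin{example}
Take $A_2$ with $k=5$, $\bn=(e_5,\,c\,e_1)$ and $\bl=(0,c+1)$, where $c\geq0$. The set
$\mathcal N$ consists of $(3e_1,e_1)$, $(e_1+e_2,e_1)$ and $(e_3,e_1)$. The first components
form one $4$-block, on which $p_{1,4}=-1$ and $p_{1,5}=0$. Thus $\mathcal M$ is empty, and
\eqref{Tsym} gives
$$
N^{(5)}_{\bl;\bn}(q^{-1})=v^{-3-c}\big(-[c+2]+[2][c+1]-[c]\big)=0 .
$$
The factors $[c+2]$, $[c+1]$, $[c]$ come from the second node. Lemma \ref{freeze} separates
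the coefficients of $v^c$ and $v^{-c}$ inside the parentheses, and each of the two vanishes by
Theorem \ref{block}.
\end{example}

\section{Cancellation in fermionic sums: the non-simply-laced and twisted cases}
\label{secother}

Now let $C$ be any symmetrizable generalized Cartan matrix. Choose positive integers
$d_\al,t_\al$ in one of two ways:
$$
\text{(U)}\quad d_\al=1,\ \ t_\beta C_{\al,\beta}=t_\al C_{\beta,\al};
\qquad\qquad
\text{(T)}\quad t_\al=1,\ \ d_\al C_{\al,\beta}=d_\beta C_{\beta,\al}.
$$
For $\beta\neq\al$ let $g_{\al,\beta}(i,l)=|C_{\al,\beta}|\min(t_\beta i/t_\al,\,l)$, and
replace \eqref{pQ} by
$$
p_{\al,i}=(An_\al-2Am_\al)_i+\sum_{\beta\neq\al}\sum_l g_{\al,\beta}(i,l)\,m_{\beta,l},
\qquad
Q=-\frac12\sum_\al d_\al\,m_\al\cdot(p_\al+An_\al).
$$
Define $T(\bm)$ by \eqref{term}, with the binomial coefficients at the node $\al$ taken in base
$q^{d_\al}$. For $C$ of finite type, (U) gives the untwisted sums of
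\cite[Theorem 1.2]{Lin1}, and (T) with $\min_\al d_\al=1$ gives the twisted sums of
\cite[Theorem 1.1]{Lin2}. As in \cite{Lin2}, the type $A_{2r}^{(2)}$ is not included.

\begin{thm}
Let $w_\al\in\Z_+$ satisfy $\|n_\al\|\geq\sum_\beta C_{\al,\beta}w_\beta$ for all $\al$. The sum
of $T(\bm)$ over all $\bm$ with $\|m_\al\|=w_\al$ for all $\al$ does not change if the terms
with a negative vacancy number are discarded.
\end{thm}

\begin{proof}
Put $v_\al=v^{d_\al}$. Formula \eqref{Tsym} holds with $v_\beta$ in place of $v$ throughout the
factor indexed by $\beta$. Fix $\al$ and all $m_\beta$ with $\beta\neq\al$. We have
$g_{\al,\beta}(i,l)=\min(|C_{\beta,\al}|i,|C_{\al,\beta}|l)$ in case (U) and
$g_{\al,\beta}(i,l)=|C_{\al,\beta}|\min(i,l)$ in case (T). In both cases
$i\mapsto g_{\al,\beta}(i,l)$ is the sequence of partial sums of a partition $\pi_{\beta,l}$, and
$d_\beta\,g_{\beta,\al}(l,i)=d_\al\,g_{\al,\beta}(i,l)$. By (B3), the binomial factor indexed by
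$(\beta,l)$ is therefore a linear combination of the functions
$$
v_\al^{(a_{\beta,l}-b_{\beta,l})\sum_i g_{\al,\beta}(i,l)\,m_{\al,i}},
\qquad a_{\beta,l},b_{\beta,l}\in\Z_+,\quad a_{\beta,l}+b_{\beta,l}=m_{\beta,l}.
$$
Hence Lemma \ref{freeze} holds with $W_{x,y}$ taken in the variable $v_\al$. The partitions are
$x=\sum a_{\beta,l}\pi_{\beta,l}$ and $y=\nu+\sum b_{\beta,l}\pi_{\beta,l}$, where
$\nu_i=\sum_{l\geq i}n_{\al,l}$.

By hypothesis $p_{\al,i}\geq0$ for large $i$. Sort the discarded terms by the pair $(j,\al)$
with $p_{\al,j}<0$ for which $(j/t_\al,\al)$ is lexicographically largest. Then
$p_{\al,j+1}\geq0$. If $\beta\neq\al$ and $l/t_\beta\geq j/t_\al$, then
$g_{\beta,\al}(l,i)=|C_{\beta,\al}|\,i$ for all $i\leq j$. Together with \eqref{const}, this
shows that varying $m_\al$ in its $j$-block changes no $p_{\beta,l}$ with $\beta\in I_r$ and
$l/t_\beta\geq j/t_\al$. It thus preserves the pair $(j,\al)$, as well as $\|m_\al\|$. So the
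discarded terms again split into blocks, and each block contributes zero by Theorem
\ref{block}.
\end{proof}

\end{document}
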